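\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\FunL}{\ensuremath{\mathtt{FunL}^*}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{{\triangleright}}
\newcommand{\rt}{{\triangleleft}}

\title{Learning automata in a category:\\ exact termination and query complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

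\begin{abstract}
The \FunL{} algorithm of Colcombet, Petri\c{s}an and Stabile learns word automata valued in a category. It is known to terminate when the minimal automaton satisfies two chain conditions. We replace these by a necessary and sufficient condition: the target must be reachable and observable by words of bounded length. The category needs only a factorization system and finite powers and copowers. We then give a variant that terminates on exactly the same languages. If chains of rows and of columns have lengths at most $\ell$ and $c$, it asks at most $\min(\ell,c)$ equivalence queries and $O(k\ell c+\min(\ell,c)^2\log m)$ evaluation queries, where $k$ is the size of the alphabet and $m$ bounds the length of counterexamples. We show that the term $k\ell c$ is optimal, and we determine, up to a polynomial factor, how many evaluation queries it costs to save equivalence queries.
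\end{abstract}

\section{Introduction}

In Angluin's model of learning \cite{Ang}, a learner has to identify a language $\cL$ by putting two kinds of questions to a teacher.
\begin{description}
\item[Evaluation query.] The learner names a word and receives the value of $\cL$ on it.
\item[Equivalence query.] The learner proposes an automaton. The teacher either accepts it, which ends the interaction, or returns a word on which it is wrong.
\end{description}
Colcombet, Petri\c{s}an and Stabile \cite{CPS} showed that one algorithm, \FunL, solves this problem for deterministic automata, automata weighted over a field and subsequential transducers. It works in any category with a factorization system and suitable powers and copowers. Their main theorem states that \FunL{} returns the minimal automaton if the state object of that automaton is \emph{noetherian}: it has no infinite strictly increasing chain of subobjects, and no infinite chain of strictly finer and finer quotients. They leave the number of queries as an open question.

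\paragraph*{The \FunL-algorithm}
The algorithm keeps a set $Q$ of prefixes and a set $T$ of suffixes, which index the rows and columns of a table. It adds $QA$ to $Q$ when the table is not closed, and $AT$ to $T$ when it is not consistent. When neither repair is needed, it submits a hypothesis and adds the prefixes of the counterexample to $Q$.

Let us run it on the constant function $1$, viewed as a language weighted over $\mathbb Z$. The first table is closed and consistent, and the first hypothesis is correct. Yet the minimal state object is $\mathbb Z$, whose quotients $\mathbb Z/2\twoheadleftarrow\mathbb Z/4\twoheadleftarrow\cdots$ violate noetherianity. These quotients are irrelevant to the run, because no set of suffixes produces them.

What matters is the length of the words needed. After $j$ repairs of $Q$, this set contains all words of length at most $j$, and likewise for $T$. Moreover, as we shall prove, every counterexample forces a repair of $T$. So the algorithm stops as soon as short words suffice to reach and to observe the target.

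\paragraph*{Contributions}
\begin{itemize}
\item We characterize termination (Theorem~\ref{thm:main}). \FunL{} terminates against some teacher if and only if it terminates against all of them, if and only if the target has finite reachability and observability depths. No chain condition and no infinite power or copower is assumed. The theorem of \cite{CPS} is a special case. The criterion also covers all weighted automata over all commutative rings (Corollary~\ref{cor:rings}).
\item The optimized algorithm of \cite{CPS}, which adds one word at a time, can diverge under this criterion (Example~\ref{ex:diverge}). We give a replacement that terminates exactly when \FunL{} does, and we bound its queries (Theorem~\ref{thm:fast}).
\item We prove lower bounds for all deterministic learners (Theorem~\ref{thm:lower}). They match the term $k\ell c$, asymptotically including its constant, and the trade-off between the two kinds of queries. They do not match the additive term in $\log m$.
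\end{itemize}

\paragraph*{Related works}
The closest result is due to Aristote \cite{Ari}. Under the chain conditions of \cite{CPS}, he bounds the number of updates of $Q$ and $T$ by the lengths of chains of subobjects and quotients. One update may add all prefixes of a counterexample, so the resulting bound on evaluation queries is linear in $m$. The frameworks of \cite{BKR,HKRSS,US} also derive termination from finiteness or chain conditions on subobjects and quotients.

For weighted automata, learning algorithms are known over principal ideal domains \cite{HKRS} and number rings \cite{AGPS}. Daviaud and Johnson \cite{DJ} classify series over a semiring according to whether, and how, a correct hypothesis can be built from a finite table. Our finite reachability depth corresponds to their finite row-generating sets. A recent preprint \cite{BLS} concerns conditions on a semiring for the termination of weighted $\mathtt L^*$. We were unable to consult its text, and it may overlap with the qualitative part of Corollary~\ref{cor:rings}.

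Our complexity analysis builds on known ideas. Bisection of counterexamples is due to Rivest and Schapire \cite{RS}. It was adapted to fields in \cite{BBBKV} and to automata with side-effects in \cite{HSS}. Trading equivalence queries for evaluation queries, and hiding long words to obtain lower bounds, appear in \cite{BDGW} for deterministic automata. For fields, where $\ell=c$, tight bounds on equivalence queries and bounds on evaluation queries that are tight up to a logarithm are in \cite{BBM}. What is new here is that such bounds hold in every category, with two independent parameters, and for an algorithm that terminates on every target on which \FunL{} does.

\paragraph*{Structure of the paper}
Section~\ref{sec:tables} introduces tables and the parameters of a language. Section~\ref{sec:basic} treats the basic algorithm and Section~\ref{sec:fast} the optimized one. Section~\ref{sec:conc} concludes. The appendices contain the proofs.

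\section{Automata and tables}\label{sec:tables}

\subsection{Languages and automata as functors}

We work in the setting of \cite{CP,CPS}. Fix an alphabet $A$ with $k\ge1$ letters, a category $\cC$ with an orthogonal factorization system $(\cE,\cM)$, and two objects $X,Y$. We do not assume that $\cE$ consists of epimorphisms or $\cM$ of monomorphisms. Recall that factorizations are unique up to isomorphism, and that each of the two classes is determined by the unique diagonal fill-in property against the other \cite[\S14]{AHS}.

A \emph{language} gives an arrow $\cL(w)\colon X\to Y$ for every $w\in A^*$. An \emph{automaton} $\cA$ is a functor into $\cC$ from the free category on arrows $\lt\colon\mathsf{in}\to\mathsf{st}$, $a\colon\mathsf{st}\to\mathsf{st}$ for $a\in A$, and $\rt\colon\mathsf{st}\to\mathsf{out}$, which sends $\mathsf{in}$ to $X$ and $\mathsf{out}$ to $Y$. Paths are read from left to right, so $\cA(uv)=\cA(v)\cA(u)$. The automaton \emph{accepts} $\cL$ if $\cA(\lt w\rt)=\cL(w)$ for all $w$.

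Our only further assumption is that \emph{the finite nonempty copowers of $X$ and powers of $Y$ exist}. This is what is needed to write down \FunL. As in \cite{CPS}, the learner can perform constructions in $\cC$, and we count only its queries.

A family $(x_i\colon X\to S)_i$ \emph{spans} if the induced arrow $\coprod_iX\to S$ is in $\cE$. A family $(y_j\colon S\to Y)_j$ \emph{separates} if $S\to\prod_jY$ is in $\cM$. When the countable copowers of $X$ and powers of $Y$ exist, the \emph{minimal automaton} $\Min(\cL)$ is the automaton accepting $\cL$, unique up to isomorphism, for which $(\cA(\lt w))_{w\in A^*}$ spans and $(\cA(w\rt))_{w\in A^*}$ separates \cite{CP}.

\begin{definition}
An automaton is \emph{$r$-reachable} if $(\cA(\lt q))_{q\in Q}$ spans for every finite $Q\supseteq A^{\le r}$. It is \emph{$s$-observable} if $(\cA(t\rt))_{t\in T}$ separates for every finite $T\supseteq A^{\le s}$. It is \emph{finitely} reachable, or observable, if this holds for some $r$, or some $s$.
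\end{definition}

Reversing words and passing to $\cC^{\mathrm{op}}$ exchanges reachability with observability and, below, rows with columns. Each lemma therefore has a dual, which we use freely.

\subsection{Redundant rows and columns}

Unless stated otherwise, $Q$ and $T$ are finite sets of words containing $\eps$. They need not be closed under prefixes or suffixes. The \emph{table} of $(Q,T)$ is an object $\Im_{Q,T}$ with a spanning family $(x_q)_{q\in Q}$ and a separating family $(y_t)_{t\in T}$ such that $y_tx_q=\cL(qt)$. In other words, it is the factorization of the arrow $\coprod_QX\to\prod_TY$ given by $\cL$.

For $Q\subseteq Q'$ and $T'\subseteq T$, diagonal fill-in gives a unique \emph{canonical arrow} $\varphi\colon\Im_{Q,T}\to\Im_{Q',T'}$ with $\varphi x_q=x'_q$ for $q\in Q$ and $y'_t\varphi=y_t$ for $t\in T'$. It lies in $\cM$ if $T=T'$, and in $\cE$ if $Q=Q'$ \cite[Appendix~B]{CPS}.

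The next notion is needed only to cover arbitrary factorization systems. If $\cM$ consists of monomorphisms, every arrow is rigid.

\begin{definition}
An arrow $x\colon X\to S$ is \emph{rigid} if, for all $\mu\colon U\to V$ in $\cM$, $\delta\colon S\to U$ and $f\colon X\to U$, the equality $\mu f=\mu\delta x$ implies $f=\delta x$.
\end{definition}

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item If $x$ is rigid, so is every composite $gx$.
\item If $x$ is rigid, $(y_t)_t$ separates and $y_tx'=y_tx$ for all $t$, then $x'=x$.
\item Let $(x_i)_{i\in I}$ span, let $I\subseteq J$, and assume that $\coprod_JX$ exists. An extended family $(x_j)_{j\in J}$ spans if and only if $x_j$ is rigid for all $j\notin I$.
\end{enumerate}
\end{lemma}

\begin{definition}
A word $u$ is a \emph{redundant row} for $(Q,T)$ if $u\in Q$, or if there is a rigid arrow $x_u\colon X\to\Im_{Q,T}$ with $y_tx_u=\cL(ut)$ for all $t\in T$. Such an arrow is unique by Lemma~\ref{lem:rigid}(2). \emph{Redundant columns} $v$ and their arrows $y_v$ are defined dually.
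\end{definition}

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item For $Q\subseteq Q'$, the canonical arrow $\Im_{Q,T}\to\Im_{Q',T}$ is an isomorphism if and only if all words of $Q'$ are redundant rows for $(Q,T)$. In that case $\Im_{Q,T}$, with $(x_u)_{u\in Q'}$ and $(y_t)_{t\in T}$, is the table of $(Q',T)$.
\item A redundant row for $(Q,T)$ is redundant for $(Q',T')$ whenever $Q\subseteq Q'$ and $T'\subseteq T$.
\item Let $u$ be a redundant row and $v$ a redundant column for $(Q,T)$, with $y_vx_u\ne\cL(uv)$. Then $u$ is not a redundant row for $(Q,T\cup\{v\})$, and $v$ is not a redundant column for $(Q\cup\{u\},T)$.
\end{enumerate}
\end{lemma}

\subsection{Depths and lengths}

\begin{definition}
A row is \emph{new for $Q$} if, for some finite $T$, it is not redundant for $(Q,T)$.
\begin{itemize}
\item The \emph{reachability depth} $r(\cL)$ is the least $r$ such that no row is new for $A^{\le r}$.
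\item The \emph{row length} $\ell(\cL)$ is the supremum of the $n$ for which there are finite sets $Q_1\subseteq\dots\subseteq Q_n$ such that each $Q_{i+1}$ contains a row that is new for $Q_i$.
\end{itemize}
New columns, the \emph{observability depth} $s(\cL)$ and the \emph{column length} $c(\cL)$ are defined dually. All four parameters may be infinite.
\end{definition}

By Lemma~\ref{lem:red}(2), a row that is new for a set is new for its subsets. In particular, no row is new for a set containing $A^{\le r(\cL)}$.

\begin{lemma}\label{lem:param}
\begin{enumerate}
\item If an $r$-reachable automaton accepts $\cL$, then $r(\cL)\le r$.
\item Assume that the countable copowers of $X$ and powers of $Y$ exist. A chain $Q_1\subseteq\dots\subseteq Q_n$ as above gives a strict chain of $\cM$-subobjects $\Im_{Q_i,A^*}$ of $\Min(\cL)(\mathsf{st})$. If $\Min(\cL)(\mathsf{st})$ is noetherian, then $r(\cL)$ and $s(\cL)$ are finite.
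\end{enumerate}
\end{lemma}

Thus $\ell(\cL)-1$ and $c(\cL)-1$ are at most the chain lengths used in \cite{Ari}. For a deterministic automaton with $n$ states, or a field-weighted automaton of dimension $n\ge1$, we have $\ell(\cL),c(\cL)\le n$.

\section{The basic \FunL{} algorithm}\label{sec:basic}

\subsection{Hypothesis automata}

Call $(Q,T)$ \emph{closed} if all words of $QA$ are redundant rows, \emph{consistent} if all words of $AT$ are redundant columns, and \emph{automatable} if both hold. These are the conditions of \cite{CPS}. Indeed, the arrow $\eps_{\min}$ tested there is the composite of canonical arrows
\[
\Im_{Q,T\cup AT}\twoheadrightarrow\Im_{Q,T}\rightarrowtail\Im_{Q\cup QA,T}
\]
\cite[Appendix~B]{CPS}. By Lemma~\ref{lem:red}(1) and its dual, it is in $\cE$ exactly when the pair is closed, and in $\cM$ exactly when the pair is consistent.

For an automatable pair we have $y_tx_{qa}=\cL(qat)=y_{at}x_q$. Diagonal fill-in therefore gives a unique arrow $\cH(a)\colon\Im_{Q,T}\to\Im_{Q,T}$ such that
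\begin{equation}\label{eq:hyp}
\cH(a)x_q=x_{qa}\quad(q\in Q),\qquad y_t\cH(a)=y_{at}\quad(t\in T).
\end{equation}
Together with $\cH(\lt)=x_\eps$ and $\cH(\rt)=y_\eps$, this defines the \emph{hypothesis automaton} $\cH=\cH(Q,T)$. When $Q$ is prefix-closed and $T$ is suffix-closed, it is the hypothesis of \cite{CPS}, whose transitions satisfy \eqref{eq:hyp} by construction.

\begin{definition}
An \emph{error} is a triple $(q,z,t)\in Q\times A^*\times T$ such that $y_t\cH(z)x_q\ne\cL(qzt)$. Its \emph{length} is $|z|$.
\end{definition}

No error has length $0$ or $1$, and a counterexample $w$ is the same thing as an error $(\eps,w,\eps)$. The following lemma drives both algorithms. It turns one error into several new rows and as many new columns.

\begin{lemma}[Staircase]\label{lem:stair}
Let $(Q,T)$ be automatable and $h\ge1$. Assume that no error has length at most $h$, and let $(q,z,t)$ be an error. There are a nonempty prefix $p$ of $z$, letters $a_1,\dots,a_h$ and $t'\in T$ with the following property. For $0\le i<h$ put
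\begin{align*}
u_i&=qp\,a_1\cdots a_i, & Q_i&=Q\cup\{u_j:j<i\},\\
v_i&=a_{i+1}\cdots a_h\,t', & T_i&=T\cup\{v_j:j>i\}.
\end{align*}
Then $u_i$ is not a redundant row for $(Q_i,T_i\cup\{v_i\})$, and $v_i$ is not a redundant column for $(Q_i\cup\{u_i\},T_i)$.

These words can be found with at most $\lceil\log_2(|z|-h)\rceil\cdot|A^{<h}|\cdot|T|$ evaluation queries. If $|z|=h+1$, then $p$ is a letter.
\end{lemma}

\subsection{The learning algorithm}

\begin{algo}[\FunL, from \cite{CPS}]\label{alg:basic}
Start with $Q=T=\{\eps\}$.
\begin{enumerate}
\item While $(Q,T)$ is not automatable: if it is not closed, add $QA$ to $Q$ (a \emph{row extension}); if it is not consistent, add $AT$ to $T$ (a \emph{column extension}).
\item Ask an equivalence query for $\cH(Q,T)$. If the answer is yes, return $\cH(Q,T)$. Otherwise add the counterexample and its prefixes to $Q$, and go to step~1.
\end{enumerate}
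\end{algo}

The teacher may choose any counterexample, so a language has many runs.

\begin{theorem}\label{thm:main}
Let $\cC$ have a factorization system, the finite nonempty copowers of $X$ and the finite nonempty powers of $Y$. For every language $\cL$, the following are equivalent.
\begin{enumerate}
\item Some run of \FunL{} on $\cL$ terminates.
\item Every run of \FunL{} on $\cL$ terminates.
\item The depths $r(\cL)$ and $s(\cL)$ are finite.
\item $\cL$ is accepted by a finitely reachable automaton and by a finitely observable automaton.
\item $\cL$ is accepted by an automaton that is both finitely reachable and finitely observable.
\end{enumerate}
In this case the automaton of (5) is unique up to isomorphism, and every run returns it. It is $\Min(\cL)$ whenever the countable copowers of $X$ and powers of $Y$ exist. Every run makes at most $r(\cL)$ row extensions, $s(\cL)$ column extensions and $s(\cL)+1$ equivalence queries.
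\end{theorem}

The proof is in Appendix~\ref{app:basic}. Its main point is that, by Lemma~\ref{lem:stair}, the prefixes of a counterexample always destroy consistency. By Lemma~\ref{lem:param}(2), the theorem contains that of \cite{CPS}. The next two applications lie outside the latter.

\begin{corollary}\label{cor:rings}
Let $R$ be a commutative ring and let $\cL$ be computed by an $R$-weighted automaton with $N\ge1$ states. In the category of $R$-modules, with surjections and injections and $X=Y=R$, we have $r(\cL),s(\cL)<(k+2)N^4$. Hence \FunL{} returns $\Min(\cL)$ after at most $(k+2)N^4$ equivalence queries.
\end{corollary}

The bound depends neither on the ring nor on the weights. Each hypothesis can be submitted as an ordinary weighted automaton, by lifting it along the surjection $R^Q\to\Im_{Q,T}$.

\begin{example}[Transducers with rational costs]\label{ex:costs}
Let $\cC$ be the Kleisli category of the monad $\mathbb Q_{\ge0}\times(-)+1$, where costs are added, and let $X=Y=1$. As for subsequential transducers, $\cE$ consists of the arrows that are surjective on states, and $\cM$ of the total injective arrows with zero costs. Here the countable power of $1$ does not exist and $1$ is not noetherian, so two hypotheses of \cite{CPS} fail. Nevertheless, Theorem~\ref{thm:main} shows that \FunL{} learns every finite transducer.
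\end{example}

\section{The optimized algorithm}\label{sec:fast}

\subsection{Adding few words}

Algorithm~\ref{alg:basic} may build exponentially large tables. The optimized algorithm of \cite{CPS} avoids this by adding a single non-redundant word $qa$ or $at$ at each repair. Theorem~\ref{thm:main} fails for it, however that word is chosen.

\begin{example}\label{ex:diverge}
Take $\cC=\mathsf{Set}$, $X=\mathbb N$, $Y=\mathbb N^2$, $A=\{a,b\}$, and a bijection $\pi\colon\mathbb N\to\mathbb N^2$. The states are the pairs $(i,x)\in\mathbb N^2$ and a copy $x'$ of each $x\in\mathbb N$. The initial map is $x\mapsto(0,x)$, and
\[
a\colon (i,x)\mapsto(i+1,x),\ x'\mapsto x';\qquad
b\colon (i,x)\mapsto x',\ x'\mapsto\pi(x);\qquad
\rt\colon (i,x)\mapsto(i,x),\ x'\mapsto(0,x).
\]
The words $b$ and $bb$ reach all states, and the suffixes $\eps$ and $a$ separate them. So \FunL{} terminates. For $Q=\{\eps,a,\dots,a^i\}$ and $T=\{\eps\}$, the table is $\{0,\dots,i\}\times\mathbb N$. It is consistent, and the only non-redundant row in $QA$ is $a^{i+1}$. The optimized algorithm of \cite{CPS} therefore adds $a,a^2,a^3,\dots$ forever.
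\end{example}

We remedy this by padding $Q$ and $T$ with logarithmically many short words. We also replace the prefixes of a counterexample by a staircase. The sets are then no longer closed under prefixes or suffixes, so we record where their words come from.

Each $u\in Q\setminus\{\eps\}$ is stored with a factorization $u=qz$, where $q$ entered $Q$ before $u$. Each $v\in T\setminus\{\eps\}$ is stored with a factorization $v=zt$, where $t$ entered $T$ before $v$. The word $z$ is always a single letter, except that the first row of a staircase is stored as $q\cdot p$, and dually. A \emph{link} is a triple $(q,z,t)\in Q\times A^*\times T$ such that $q\cdot z$ or $z\cdot t$ is a stored factorization.

\begin{algo}[with a parameter $d\ge1$]\label{alg:fast}
Start with $Q=T=\{\eps\}$ and repeat the following pass. Answers to evaluation queries are remembered.
\begin{enumerate}
\item If some $qa\in QA$ is not a redundant row, insert it in $Q$ and go to step~4. If some $at\in AT$ is not a redundant column, insert it in $T$ and go to step~4.
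\item If there is an error of length at most $d$, select a shortest one. Otherwise, if some link is an error, select it. Otherwise ask an equivalence query. Return $\cH(Q,T)$ if the answer is yes, and select $(\eps,w,\eps)$ if the answer is a counterexample $w$.
\item Let $\lambda$ be the length of the selected error and $h=\min(d,\lambda-1)$. If $|T|\le|Q|$, apply Lemma~\ref{lem:stair}, then insert $u_0,\dots,u_{h-1}$ in $Q$ and $v_{h-1},\dots,v_0$ in $T$, in these orders. Otherwise proceed dually.
\item If steps 1 and 3 have inserted $i$ words in $Q$ since the start, pad $Q$ with the first $\lfloor\log_2(i+1)\rfloor$ nonempty words in length-lexicographic order. Pad $T$ by the same rule, counting the insertions in $T$.
\end{enumerate}
\end{algo}

For a positive integer $j$, write $j^+=j+\lfloor\log_2j\rfloor$.

\begin{theorem}\label{thm:fast}
Under the assumptions of Theorem~\ref{thm:main}, a run of Algorithm~\ref{alg:fast} terminates if and only if $r(\cL)$ and $s(\cL)$ are finite. It then returns the same automaton as \FunL, up to isomorphism.

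Suppose that $\ell=\ell(\cL)$ and $c=c(\cL)$ are finite. Let $n=\min(\ell,c)$, and let $m\ge1$ bound the length of the counterexamples. Then the run terminates after at most
\[
1+\Bigl\lfloor\frac{n-1}{d}\Bigr\rfloor\ \text{ equivalence queries and }\ 
|A^{\le d}|\,\ell^+c^++|A^{<d}|\,n^+\Bigl\lfloor\frac{n-1}{d}\Bigr\rfloor\lceil\log_2m\rceil\ \text{ evaluation queries.}
\]
For $d=1$, these numbers are at most $n$ and $(k+1)\ell^+c^++nn^+\lceil\log_2m\rceil$.
\end{theorem}

\subsection{Lower bounds}

The following bounds apply to any deterministic learner. It may know the parameters, submit arbitrary automata and use unlimited computation.

\begin{theorem}\label{thm:lower}
Let $\cC$ be the category of complex vector spaces and let $k\ge2$.
\begin{enumerate}
\item For all $\ell,c\ge1$ there are $X,Y$ such that every learner can be forced to ask more than $(k-1)\ell c$ queries in total, on a language with $\ell(\cL)\le\ell$ and $c(\cL)\le c$. Counterexamples of length less than $\ell+c$ suffice.
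\item Let $X=Y=\mathbb C$ and $n,d\ge1$. Suppose that a learner always asks fewer than $k^d$ evaluation queries on languages with $\ell(\cL),c(\cL)\le n$. Then it can be forced to ask $1+\lfloor(n-1)/d\rfloor$ equivalence queries on such a language.
\end{enumerate}
\end{theorem}

For $m\ge\ell+c$, part (1) shows that Algorithm~\ref{alg:fast} with $d=1$ is optimal among generic learners up to a constant factor whenever $n^2\log m=O(k\ell c)$. The factor tends to $1$ when $k,\ell,c\to\infty$ and $n^2\log m=o(k\ell c)$.

By part (2), going below the number of equivalence queries in Theorem~\ref{thm:fast} requires at least $k^d$ evaluation queries. Algorithm~\ref{alg:fast} attains that number with $k^d$ times a polynomial in $\ell$, $c$ and $\log m$.

\section{Conclusion and future work}\label{sec:conc}

Termination of \FunL{} is equivalent to finiteness of the two depths, and the same languages can be learned with a nearly optimal number of queries. One gap remains. We do not know whether the additive term $n^2\log m$ is necessary for a generic learner. For deterministic automata it can be lowered to $n\log m$ \cite{RS}. Our results concern words over a finite alphabet, and it would be interesting to find the corresponding criterion for tree automata and nominal automata.

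\appendix

\section{Missing proofs from Section~\ref{sec:tables}}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
For (1), apply the definition with $\delta g$ in place of $\delta$. For (2), take $\mu=\langle y_t\rangle_t$ and $\delta=\mathrm{id}$.

For (3), a family $(x_j)$ spans exactly when the following holds: for all $\mu\colon U\to V$ in $\cM$, $g\colon S\to V$ and $(f_j)$ with $\mu f_j=gx_j$, there is a unique $\delta$ with $\mu\delta=g$ and $\delta x_j=f_j$ for all $j$.

Suppose that the additional arrows are rigid, and take such data indexed by $J$. Let $\delta$ be the unique solution for $I$. For $j\notin I$ we have $\mu f_j=\mu\delta x_j$, hence $f_j=\delta x_j$. So $\delta$ is the unique solution for $J$.

Conversely, suppose that the extended family spans. Let $j\notin I$ and $\mu f=\mu\delta x_j$. Put $g=\mu\delta$, $f_j=f$ and $f_i=\delta x_i$ for all $i\ne j$. The solution $\delta'$ for $J$ and the arrow $\delta$ are both solutions for $I$. Hence $\delta'=\delta$ and $f=\delta x_j$.
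\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
(1) If all words of $Q'$ are redundant, then $(x_u)_{u\in Q'}$ spans by Lemma~\ref{lem:rigid}(3). This makes $\Im_{Q,T}$ a table of $(Q',T)$, for which the canonical arrow is the identity. Conversely, if the canonical arrow $\varphi$ is invertible, then $(x'_q)_{q\in Q}$ spans. So $x'_u$ is rigid for $u\in Q'\setminus Q$, and we can take $x_u=\varphi^{-1}x'_u$.

(2) If $u\notin Q'$, then $\varphi x_u$ is rigid and $y'_t\varphi x_u=\cL(ut)$ for $t\in T'$.

(3) Since $v$ is redundant and $y_vx_u\neq\cL(uv)$, we have $u\notin Q$. By the dual of (1), the table of $(Q,T\cup\{v\})$ is $\Im_{Q,T}$ with the additional arrow $y_v$. An arrow showing that $u$ is redundant for this table would equal $x_u$, by Lemma~\ref{lem:rigid}(2). It would then give $y_vx_u=\cL(uv)$, a contradiction. The second claim is dual.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:param}]
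(1) Let $\cA$ be $r$-reachable and accept $\cL$. Let $Q=A^{\le r}$ and let $T$ be finite. Factor $\langle\cA(t\rt)\rangle_{t\in T}$ as $\mu\eta$ with $\eta\in\cE$ and $\mu\in\cM$. The arrows $\eta\cA(\lt q)$ and the components of $\mu$ form the table of $(Q,T)$. For $u\notin Q$, the arrow $\cA(\lt u)$ is rigid by Lemma~\ref{lem:rigid}(3). So $x_u=\eta\cA(\lt u)$ shows that $u$ is redundant.

(2) Tables now exist for infinite sets of words too, and Lemma~\ref{lem:red} holds for them with the same proof. Moreover $\Im_{A^*,A^*}=\Min(\cL)(\mathsf{st})$. A row that is new for $Q_i$ is not redundant for $(Q_i,A^*)$, by Lemma~\ref{lem:red}(2). So the arrow $\Im_{Q_i,A^*}\rightarrowtail\Im_{Q_{i+1},A^*}$ is not invertible. It commutes with the canonical arrows into $\Im_{A^*,A^*}$, by their uniqueness.

If $r(\cL)$ is infinite, every finite set has a new row, since it is contained in some $A^{\le r}$. This produces an infinite strict chain of subobjects. The argument for $s(\cL)$ is dual.
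\end{proof}

\section{Termination and correctness of the \FunL-algorithm}\label{app:basic}

In the next two lemmas, $(Q,T)$ is automatable and $\cH=\cH(Q,T)$.

\begin{lemma}\label{lem:track}
Let $q\in Q$ and $z\in A^*$.
\begin{enumerate}
\item Either $\cH(z)x_q$ is rigid, or $qz\in Q$ and $\cH(z)x_q=x_{qz}$.
\item If no $(q,z,t)$ with $t\in T$ is an error, then $qz$ is a redundant row and $x_{qz}=\cH(z)x_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $z$, the case $z=\eps$ being clear. If $\cH(z)x_q$ is rigid, so is $\cH(za)x_q$. Otherwise $qz\in Q$ and $\cH(za)x_q=x_{qza}$ by \eqref{eq:hyp}. This arrow is rigid unless $qza\in Q$.

For (2), we may assume by (1) that $\cH(z)x_q$ is rigid. By hypothesis $y_t\cH(z)x_q=\cL(qzt)$ for all $t\in T$. If $qz\notin Q$, this is the definition of redundancy. If $qz\in Q$, apply Lemma~\ref{lem:rigid}(2).
\end{proof}

\begin{lemma}\label{lem:sound}
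Suppose that $\cH$ accepts $\cL$, and that $\cH(\lt q)=x_q$ and $\cH(t\rt)=y_t$ for all $q\in Q$ and $t\in T$. Then $\cH$ is finitely reachable and finitely observable. If the countable copowers of $X$ and powers of $Y$ exist, then $\cH\cong\Min(\cL)$.
\end{lemma}

\begin{proof}
The family $(\cH(\lt q))_{q\in Q}$ spans. For $w\notin Q$, the arrow $\cH(\lt w)=\cH(w)x_\eps$ is rigid by Lemma~\ref{lem:track}(1). By Lemma~\ref{lem:rigid}(3), the family $(\cH(\lt w))_{w\in Q'}$ spans for every $Q'\supseteq Q$ such that the copower exists. Separation is dual.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stair}]
\emph{Finding the words.} Write $z_{\le i}$ for the prefix of $z$ of length $i$. Call a position $i$ \emph{good} if no triple $(q,z_{\le i}z',t'')$ with $|z'|<h$ and $t''\in T$ is an error. Testing a position takes at most $|A^{<h}|\,|T|$ evaluation queries. Position $1$ is good, since no error has length at most $h$. Position $|z|-h+1$ is not good, as the given error shows.

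Bisection, with at most $\lceil\log_2(|z|-h)\rceil$ tests, finds a good position $i$ together with an error showing that $i+1$ is not good. Put $p=z_{\le i}$. That error has the form $(q,p\,a_1\cdots a_{h'},t')$ with $h'\le h$, and $h'=h$ because $i$ is good. If $|z|=h+1$, then $i=1$.

\emph{The triangular pattern.} The position $|p|$ is good, and no error has length at most $h$. Hence Lemma~\ref{lem:track}(2) and its dual show that all $u_i$ and $v_j$ are redundant for $(Q,T)$, with
\[
x_{u_i}=\cH(p\,a_1\cdots a_i)\,x_q,\qquad y_{v_j}=y_{t'}\,\cH(a_{j+1}\cdots a_h).
\]
For $i<j$, the word $a_1\cdots a_ia_{j+1}\cdots a_h$ has length less than $h$. For $i=j$ it is $a_1\cdots a_h$. Therefore
\begin{equation}\label{eq:tri}
y_{v_j}x_{u_i}=\cL(u_iv_j)\quad(i<j),\qquad y_{v_i}x_{u_i}\ne\cL(u_iv_i).
\end{equation}

Fix $i$. By Lemma~\ref{lem:rigid}(3) and its dual, $(x_u)_{u\in Q_i}$ spans and $(y_v)_{v\in T_i}$ separates. We have $y_vx_u=\cL(uv)$ for all $u\in Q_i$ and $v\in T_i$: by redundancy if $u\in Q$ or $v\in T$, and by \eqref{eq:tri} otherwise. So these families make $\Im_{Q,T}$ the table of $(Q_i,T_i)$. For the same reasons, $u_i$ and $v_i$ are redundant for this table, with the same arrows $x_{u_i}$ and $y_{v_i}$. Lemma~\ref{lem:red}(3) and the inequality in \eqref{eq:tri} finish the proof.
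\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (2)$\Rightarrow$(1) and (5)$\Rightarrow$(4) are clear, and (4)$\Rightarrow$(3) is Lemma~\ref{lem:param}(1) with its dual.

(3)$\Rightarrow$(2). After $j$ row extensions we have $A^{\le j}\subseteq Q$. A further row extension requires a row that is new for $Q$, and hence $j<r(\cL)$. So there are at most $r(\cL)$ row extensions and, dually, at most $s(\cL)$ column extensions. Every iteration of the while loop makes an extension, so the loop always ends.

Let $w$ be a counterexample to $\cH(Q,T)$. Apply Lemma~\ref{lem:stair} to $(\eps,w,\eps)$ with $h=1$. We obtain a prefix $p$ of $w$ and a word $at'\in AT$ that is not a redundant column for $(Q\cup\{p\},T)$. By the dual of Lemma~\ref{lem:red}(2), the pair $(Q',T)$ is inconsistent for every $Q'\supseteq Q\cup\{p\}$. The algorithm adds $p$ to $Q$, so it makes a column extension before the next equivalence query. Thus there are at most $s(\cL)$ counterexamples.

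(1)$\Rightarrow$(5). Throughout the run, $Q$ is prefix-closed and $T$ is suffix-closed. Induction with \eqref{eq:hyp} gives $\cH(\lt q)=x_q$ and $\cH(t\rt)=y_t$. So Lemma~\ref{lem:sound} applies to the output of any terminating run. It gives (5) and the claim about $\Min(\cL)$.

It remains to prove uniqueness. Let $\cA$ be as in (5), and let $Q=T=A^{\le j}$ with $j$ large. Then $\cA(\mathsf{st})$ is the table of $(Q,T)$. By Lemma~\ref{lem:rigid}(3) and its dual, all words are redundant, with $x_u=\cA(\lt u)$ and $y_v=\cA(v\rt)$. So $\cA(a)$ satisfies \eqref{eq:hyp}, and $\cA\cong\cH(Q,T)$. The same $j$ works for any two such automata.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rings}]
Put $D=(k+2)N^4$. We use the following theorem of Domokos \cite{Dom}. Over an infinite field of positive characteristic, in a non-unital associative algebra with $k$ generators in which $x^N=0$ for all $x$, every product of $D$ elements is zero.

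We claim that a product of $D$ transition matrices is an $R$-linear combination of shorter products, the identity included. By specialization, it suffices to treat $k$ generic $N\times N$ matrices over the polynomial ring $P$ generated over $\mathbb Z$ by their entries. Let $B$ be the unital $P$-algebra generated by these matrices, graded by the degree of the entries. Let $P_+\subseteq P$ be the ideal generated by the variables, and put $\bar B=B/P_+B$. The component $\bar B_j$ is generated, as an abelian group, by the products of length $j$.

Take nonempty products $w_i$ and fresh commuting variables $\xi_i$. The characteristic polynomial of $\sum_i\xi_iw_i$ has all its non-leading coefficients in $P_+[\xi]$. By Cayley--Hamilton, $(\sum_i\xi_iw_i)^N=0$ in $\bar B[\xi]$. So for every field $F$, the algebra $\bar B_{>0}\otimes F$ has $k$ generators and satisfies $x^N=0$. By Domokos's theorem, $\bar B_D\otimes\overline{\mathbb F}_p=0$ for every prime $p$. As $\bar B_D$ is a finitely generated abelian group, it is zero. Products of length $D$ thus lie in $P_+B$, and comparing degrees proves the claim.

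By induction, every product of transition matrices is a combination of products of length less than $D$. Hence the submodule of $R^N$ generated by the reachable vectors carries a $(D-1)$-reachable automaton accepting $\cL$. The quotient of $R^N$ by the common kernel of the maps $\cA(t\rt)$, $t\in A^*$, carries a $(D-1)$-observable one. Apply Lemma~\ref{lem:param}(1), its dual and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:costs}]
Every arrow factors through the set of states that it hits. Consider a square $\mu f=g\eta$ with $\eta\in\cE$ and $\mu\in\cM$. Every state hit by $g$ is hit by $\mu$, so $g=\mu\delta$ for some $\delta$. Since $\mu$ is monic, $\delta$ is the unique diagonal. For finite $T$, the power $\prod_T1$ is the set of nonempty partial maps $T\to\mathbb Q_{\ge0}$ with minimum $0$.

Suppose that a countable power of $1$ existed. A sequence of rationals decreasing to $\sqrt2$ would define an arrow from $1$ into it, with a rational cost $\alpha<\sqrt2$. Take a rational $\beta$ with $\alpha<\beta<\sqrt2$. The sequence factors through the arrow $1\to1$ of cost $\beta$, so uniqueness gives $\alpha\ge\beta$, a contradiction. The arrows $1\to1$ of costs $2^{-i}$ form an infinite chain of finer and finer quotients, so $1$ is not noetherian.

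Now take a finite transducer. Its accessible part is finitely reachable. Delete the states that compute the empty function. The function computed by a remaining state has a minimum, attained along a simple path. Subtract this minimum, adjust the initial, transition and final costs accordingly, and merge states that compute the same function. The result accepts the same language. Its states are separated by any finite $T$ that contains a word of value $0$ for each state and a distinguishing word for each pair of states. So condition (4) of Theorem~\ref{thm:main} holds.
\end{proof}

\section{Proofs for the optimized algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
\emph{The steps are well defined.} In step~3 we have $\lambda\ge2$, and no error has length at most $h$. So Lemma~\ref{lem:stair} applies. A padding word has a stored factorization because deleting its first or last letter gives $\eps$ or an earlier padding word.

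\emph{Progress.} Every word inserted in step 1 or 3 is new for the set that it enters, at the time of its insertion. For step~3 this is Lemma~\ref{lem:stair}. Every pass that does not return inserts at least one word.

\emph{Termination.} Suppose that both depths are finite. If infinitely many words were inserted in $Q$, padding would eventually give $A^{\le r(\cL)}\subseteq Q$. After that no row is new, a contradiction. The same holds for $T$, so the run terminates.

\emph{Correctness.} Suppose that the run terminates. At the last pass, no link is an error. By Lemma~\ref{lem:track}(2), we have $x_{qz}=\cH(z)x_q$ for every stored factorization $q\cdot z$. Induction on the time of entry gives $\cH(\lt u)=x_u$ for all $u\in Q$. Dually, $\cH(v\rt)=y_v$ for all $v\in T$. By Lemma~\ref{lem:sound}, the output satisfies condition (5) of Theorem~\ref{thm:main}. Hence both depths are finite and the output is that of \FunL.

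\emph{Size of the table.} Suppose that $i$ words have been inserted in $Q$. The values of $Q$ just before each insertion, followed by its current value, form a chain as in the definition of $\ell$. So $i\le\ell-1$ and $|Q|\le1+i+\lfloor\log_2(i+1)\rfloor\le\ell^+$. Dually, at most $c-1$ words are inserted in $T$, and $|T|\le c^+$. In particular the run terminates when $\ell$ and $c$ are finite.

\emph{Equivalence queries.} A pass in which $h=d$ inserts $d$ words on each side. There are thus at most $\lfloor(n-1)/d\rfloor$ such passes. A counterexample is requested only when no error has length at most $d$, so it always leads to such a pass.

\emph{Evaluation queries.} Steps 1 and 2 use only the values of $\cL$ on $QA^{\le d}T$. This includes the links, whose words lie in $QT$. As $Q$ and $T$ only grow, these steps cost at most $|A^{\le d}|\,\ell^+c^+$ queries in total.

All links have length at most $m$, by induction. Indeed, a stored word $p$ with more than one letter is a prefix of a counterexample or of the middle word of an earlier link, and dually.

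Step~3 asks no query when $\lambda=h+1$. Otherwise $h=d$ and the error is a link or a counterexample, so $\lambda\le m$. The step then costs at most $\lceil\log_2m\rceil\,|A^{<d}|\min(|Q|,|T|)$ queries, and $\min(|Q|,|T|)\le n^+$. Summing over the passes with $h=d$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both parts we describe a teacher whose answers remain compatible with some admissible language. Since the learner is deterministic, the interaction is a run on that language.

(1) Transposing all maps and reversing words exchanges $\ell$ and $c$, so we may assume $\ell\le c$. Let $V$ have basis $e_1,\dots,e_c$, and let $W$ be spanned by $e_{\ell+1},\dots,e_c$. Put $X=\mathbb Ce_1\oplus W$ and $Y=\mathbb C$. The initial map is the inclusion $X\subseteq V$, and the final map is the coefficient of $e_c$.

One letter $\sigma$ sends $e_i$ to $e_{i+1}$ for $i<c$, and $e_c$ to $0$. Every other letter $a$ vanishes on $W$ and sends $e_i$ to $\sum_{j=1}^c\theta_{a,i,j}e_j$ for $i\le\ell$. This defines a language $\cL_\theta$ for each $\theta\in\mathbb C^\nu$, where $\nu=(k-1)\ell c$.

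The powers of $\sigma$ show that this automaton is minimal. Each $\Im_{Q,A^*}$ lies between $X$ and $V$, and each $\Im_{A^*,T}$ is a nonzero quotient of $V$. By Lemma~\ref{lem:param}(2) and its dual, $\ell(\cL_\theta)\le\ell$ and $c(\cL_\theta)\le c$.

The restriction of $\cL_\theta(w)$ to $W$ does not depend on $\theta$. So $\cL_\theta(w)$ is determined by the single polynomial $f_w(\theta)=\cL_\theta(w)(e_1)$. For $w=\sigma^{i-1}a\sigma^{c-j}$, a word of length less than $\ell+c$, we have $f_w(\theta)=\theta_{a,i,j}$.

The teacher maintains an irreducible affine variety $Z$ of parameters compatible with its answers, starting from $\mathbb C^\nu$. As long as $\dim Z\ge1$, it answers as follows.
\begin{itemize}
\item On an evaluation query $w$, it picks $\theta_0\in Z$ and answers $\cL_{\theta_0}(w)$.
\item On an equivalence query $\cH$, it picks a coordinate that is not constant on $Z$, and the corresponding word $w$. It chooses $\theta_0\in Z$ with $f_w(\theta_0)\ne\cH(\lt w\rt)(e_1)$ and returns $w$.
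\end{itemize}
In both cases it replaces $Z$ by an irreducible component of the nonempty set $Z\cap\{f_w=f_w(\theta_0)\}$. By Krull's principal ideal theorem, the dimension drops by at most one. So none of the first $\nu$ queries is an accepted equivalence query.

(2) Let $j=\lfloor(n-1)/d\rfloor$. For $i\le j$, consider a language $\cL_i$ that takes nonzero values $\alpha_1,\dots,\alpha_i$ on words $w_1,\,w_1w_2,\,\dots,\,w_1\cdots w_i$, where all $w_h\in A^d$, and is zero elsewhere. It is accepted by a path automaton of dimension $id+1\le n$, so both of its lengths are at most $n$.

The teacher starts with $\cL_0=0$. Before the $i$-th equivalence query, it answers evaluation queries according to $\cL_{i-1}$. When that query arrives, with $i\le j$, the interaction so far is the beginning of a run on $\cL_{i-1}$. Hence fewer than $k^d$ words have been evaluated.

The teacher can therefore choose $w_i\in A^d$ such that $w_1\cdots w_i$ has not been evaluated. It chooses $\alpha_i$ different from $0$ and from the value of the hypothesis on this word, and returns the word as a counterexample. All answers given so far are compatible with the resulting language $\cL_i$. The first $j$ equivalence queries thus fail, and the learner needs at least $j+1$.
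\end{proof}

\end{document}
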